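\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\cC{{\mathcal C}}\def\cD{{\mathcal D}}\def\cH{{\mathcal H}}
\def\bbC{{\mathbb C}}\def\bbZ{{\mathbb Z}}\def\bbF{{\mathbb F}}
\def\one{{\mathbf 1}}\def\End{{\rm End}}\def\Hom{{\rm Hom}}\def\tr{{\rm tr}}

\title{Approximate fusion categories are close to exact ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A unitary fusion category is a unitary solution of the pentagon equation. We show that approximate solutions lie close to exact ones, with constants independent of the fusion rules. An error of $10^{-4}$ in operator norm suffices, provided Frobenius reciprocity holds to within $1/20$. With no assumption on duality, an error of $10^{-4}\lambda^{-3}$ suffices, where $\lambda$ is the global dimension. We prove similar results for tensor functors and braidings, and a uniform version of Ocneanu rigidity. Thus a floating point solution with $O(\log\lambda)$ digits proves that a unitary fusion category exists, and unitary categorifiability is in NP. Near-group fusion rules show that a small average error is not enough.
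\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Many of the known fusion categories, and the subfactors attached to them, were first seen as floating point numbers. A good example is the near-group family. A \textit{near-group} fusion ring of type $G+n'$ has as basis a finite group $G$ together with one more element $\rho$, where $\rho^2=\sum_g g+n'\rho$. Evans and Gannon \cite{EG}, building on Izumi \cite{Iz}, classified its unitary categorifications for $n'=|G|\le 13$. They found the solutions numerically. To prove that the solutions for $\bbZ_{13}$ are genuine, they had to guess a polynomial of degree 12 over a number field, identify its Galois group, and check the equations at all conjugates.

Infinite families of near-group and Haagerup--Izumi categories have now been constructed from double sine functions \cite{RW,Hu,GSY,HLLPR}. The solutions given by those formulas are not unitary, and the fields they generate grow quickly. For near-group rings of higher multiplicity \cite{SWY}, and for most other fusion rings, no such formulas are available, and a numerical search is the natural first step. So it is reasonable to ask: when does an approximate solution prove that a category exists?

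The usual answers are poor. The pentagon equation is heavily overdetermined, so Newton's method does not certify its solutions. General lower bounds for the minimum of a polynomial \cite{JPT} do apply, but they ask for a number of digits which is exponential in the number of unknowns. We show that the true answer does not involve the number of unknowns at all.

\medskip\noindent\textbf{Fact.} \textit{Fix any fusion ring, of global dimension $\lambda$. Suppose unitary $F$-matrices satisfy the pentagon equation with error $\delta$ in operator norm. Suppose that either}

\smallskip\noindent\textbf{(a)} \textit{$\delta\le10^{-4}$, and Frobenius reciprocity holds to within $1/20$; or}

\smallskip\noindent\textbf{(b)} \textit{$\delta\le 10^{-4}\lambda^{-3}$.}

\smallskip\noindent\textit{Then they lie within $3\delta$ of the $F$-matrices of a unitary fusion category.}\medskip

This is Theorem 1 below, where the terms are made precise. In (a) the rank and the multiplicities may be arbitrarily large. Read the other way, (a) is a gap theorem: if a fusion ring has no unitary categorification, then every attempt at one fails by a definite amount.

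The closest earlier result is Ocneanu rigidity \cite{ENO}, which says that an \textit{exact} solution has no deformations. Its proof contracts the Davydov--Yetter complex \cite{Da,Ye} by averaging over the last tensor factor; see also Appendix E of \cite{Ki1}. We use the same averaging. The scheme of averaging, correcting and repeating is that of Grove--Karcher--Ruh \cite{GKR} and Kazhdan \cite{Ka} for approximate group representations. Kitaev \cite{Ki2} proved a dimension-free stability theorem for approximate C$^*$-algebras. In our problem there is no category to average over until the theorem has been proved, and the traces which appear in Ocneanu's argument involve quantities as small as $1/\lambda$. The main point is to build the average from an isometry, so that no such quantity is ever inverted. To our knowledge the resulting statements are new.

We should say plainly what is not proved here. We do not classify the categories of type $G+|G|$, or settle rank-finiteness, or decide whether pseudo-unitary categories are unitary. We also report no new numerical solutions. What we prove is a general existence criterion, valid for every fusion ring.

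The paper is arranged as follows. Section 2 defines the two errors and proves Theorem 1. On the way, Proposition 1 shows that the pentagon error controls the Frobenius error, and Proposition 2 constructs the average. Corollaries 2 and 3 concern floating point solutions and complexity. Proposition 3 uses finite fields to show that the operator norm cannot be replaced by a mean square. Theorem 2 treats tensor functors. From it we deduce that inequivalent unitary solutions are at distance more than $10^{-4}$ (Corollary 4), and that approximate braidings are close to braidings (Corollary 5).

\section{The approximate systems}

\subsection{The numerical invariants}

Fix a fusion ring with finite basis $I$, unit $\one$, duality $x\mapsto\bar x$ and structure constants $N_{xy}^z=N_{z\bar y}^x=N_{\bar xz}^y$. Write $d_x$ for the Frobenius--Perron dimensions, $\lambda=\sum_xd_x^2$ and $p_x=d_x^2/\lambda$. Then
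\begin{equation}\label{FP}
\sum_zN_{xy}^zd_z=d_xd_y\,,\qquad \sum_{y,z}p_yp_z\frac{N_{yz}^wd_w}{d_yd_z}=p_w\,.
\end{equation}

Let $\cH$ be the C$^*$-category of finite-dimensional $I$-graded Hilbert spaces $X=\oplus_zX_z$. We identify $x\in I$ with the corresponding simple object. Choose Hilbert spaces $V_{xy}^z$ of dimension $N_{xy}^z$, with $V_{\one x}^x=V_{x\one}^x=\bbC$, and define a product by
$$(XY)_z=\bigoplus_{x,y}X_x\otimes Y_y\otimes V_{xy}^z\,.$$
So $\Hom(z,xy)=V_{xy}^z$ and $\one X=X=X\one$. The product of morphisms is written $f\otimes g$. A natural transformation is, on any objects, a direct sum of copies of its values on simple objects. Its \textit{norm} is the largest operator norm of those values, and this bounds its norm on all objects.

\medskip\noindent\textbf{Definition 1.} \textit{An} associator \textit{is a natural unitary $\alpha_{X,Y,Z}:(XY)Z\to X(YZ)$ which is the identity when any of $X,Y,Z$ is $\one$. Put}
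\begin{equation}\label{pi}
\pi_{W,X,Y,Z}=(\alpha_{W,X,YZ}\,\alpha_{WX,Y,Z})^*(1\otimes\alpha_{X,Y,Z})\,\alpha_{W,XY,Z}\,(\alpha_{W,X,Y}\otimes1)\,.
\end{equation}
\textit{The} pentagon error \textit{is $\delta(\alpha)=\|\pi-1\|$. We call $\alpha$} exact \textit{if $\delta(\alpha)=0$.}\medskip

An associator is the same thing as a collection of unitary $F$-matrices, normalised in the usual way. It need not satisfy the pentagon equation.

For each $y\in I$ choose an isometry $s_y:\one\to y\bar y$. It is unique up to a phase. Define the unit vectors
\begin{align*}
r_{x,y}&=\alpha^*_{x,y,\bar y}(1_x\otimes s_y)\in\Hom(x,(xy)\bar y)=\oplus_zV_{xy}^z\otimes V_{z\bar y}^x\,,\\
l_{x,y}&=\alpha_{y,\bar y,x}(s_y\otimes1_x)\in\Hom(x,y(\bar yx))=\oplus_zV_{\bar yx}^z\otimes V_{yz}^x\,.
\end{align*}
These are single rows and columns of $F$-matrices. In each summand the two tensor factors have the same dimension.

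\medskip\noindent\textbf{Definition 2.} \textit{A vector in either of these spaces is} balanced \textit{if, for every $z$, its $z$-component is $\sqrt{d_z/(d_xd_y)}\,\sum_ie_i\otimes e_i'$ for some orthonormal bases $\{e_i\},\{e'_i\}$ of the two factors. The} Frobenius error \textit{$\eta(\alpha)$ is the largest distance from any $r_{x,y}$ or $l_{x,y}$ to the set of balanced vectors.}\medskip

Balanced vectors have length 1, by \eqref{FP}. The condition $\eta=0$ says that the Frobenius reciprocity maps, suitably normalised, are unitary. Clearly $|\eta(\alpha)-\eta(\alpha')|\le\|\alpha-\alpha'\|$.

\medskip\noindent\textbf{Theorem 1.} \textit{Let $\alpha$ be an associator for any fusion ring, and write $\delta=\delta(\alpha)$. Suppose that either}

\smallskip\noindent\textbf{(a)} \textit{$\delta\le10^{-4}$ and $\eta(\alpha)\le1/20$; or}

\smallskip\noindent\textbf{(b)} \textit{$\delta\le10^{-4}\lambda^{-3}$.}

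\smallskip\noindent\textit{Then there is an exact associator $\alpha'$ with $\|\alpha'-\alpha\|\le3\delta$, and $(\cH,\alpha')$ is a unitary fusion category.}\medskip

By \cite{HY}, $(\cH,\alpha')$ is then realised by endomorphisms of a factor, i.e.\ it is a fusion C$^*$-category in the sense of \cite{EG}. We prove Theorem 1 in Subsection 2.3.

\subsection{Generalities}

We first show that the pentagon error controls the Frobenius error, at a cost polynomial in $\lambda$.

Put $d_X=\sum_zd_z\dim X_z$, and give $\End(X)$ the tracial state $\tr(f)=d_X^{-1}\sum_zd_z{\rm Tr}(f_z)$. Write $\|f\|_2^2=\tr(f^*f)$. By \eqref{FP}, $\tr(f\otimes g)=\tr(f)\,\tr(g)$. So there is a conditional expectation $E_{A,Z}:\End(AZ)\to\End(A)$, defined by
$$\tr(E_{A,Z}(f)\,a)=\tr(f\,(a\otimes1))\qquad\forall a\in\End(A)\,.$$
It is unital, positive and natural in $A$. Because $\alpha$ is unitary and natural,
\begin{equation}\label{EE}
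E_{A,Y}E_{AY,Z}(\alpha_{A,Y,Z}^*\,f\,\alpha_{A,Y,Z})=E_{A,YZ}(f)\,.
\end{equation}
By a \textit{family on $A$} we mean operators $f_Z\in\End(AZ)$, natural in $Z$. For a family, $E_{A,Z}(f_Z)=d_Z^{-1}\sum_wd_w\dim(Z_w)E_{A,w}(f_w)$, so \eqref{FP} gives
\begin{equation}\label{absorb}
\sum_{y,z}p_yp_z\,E_{A,yz}(f_{yz})=\sum_wp_w\,E_{A,w}(f_w)\,.
\end{equation}

\noindent\textbf{Proposition 1.} \textit{Every associator satisfies $\eta\le2\sqrt{\lambda^3\delta}$.}

\medskip\noindent\textit{Proof.} Fix $x\in I$. The families on $x$ form a C$^*$-algebra, with tracial state $\tau(f)=\sum_zp_z\tr(f_z)$. Define a map on it by
$$(\Theta f)_Y=\sum_zp_z\,E_{xY,z}(\alpha^*_{x,Y,z}\,f_{Yz}\,\alpha_{x,Y,z})\,.$$
Then $\Theta$ is unital and positive, and it preserves $\tau$ by \eqref{absorb}. Using the naturality of $E$ and of $f$,
$$(\Theta^2f)_y=\sum_{z,w}p_zp_w\,E_{xy,z}E_{(xy)z,w}(U^*f_{y(zw)}U)\,,$$
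where $U=(1\otimes\alpha_{y,z,w})\,\alpha_{x,yz,w}\,(\alpha_{x,y,z}\otimes1)$. Replacing $U$ by $\alpha_{x,y,zw}\,\alpha_{xy,z,w}$ changes this by at most $2\delta\|f\|$. By \eqref{EE} and \eqref{absorb}, the result of that replacement is $(\Theta f)_y$. Hence $\|\Theta^2f-\Theta f\|\le2\delta\|f\|$.

Now take $f_\one=1$, and $f_z=0$ for the other $z\in I$. Put $g=\Theta f$. Then $g\ge0$, $\tau(g)=1/\lambda$, $g_\one=1/\lambda$, and
$$g_y=p_y\,E_{xy,\bar y}(r_{x,y}r_{x,y}^*)\,.$$
Expanding the square and using \eqref{absorb}, we get
$$\sum_{y,z}p_yp_z\,\|\alpha^*_{x,y,z}\,g_{yz}\,\alpha_{x,y,z}-g_y\otimes1\|_2^2=2\tau(g\,(g-\Theta g))\le4\delta/\lambda\,.$$
Keep only the terms with $y=\one$. This gives $\sum_zp_z\|g_z-\lambda^{-1}\|_2^2\le4\delta$. So for any $y\in I$ the positive operator $b=\lambda g_y$ satisfies $\|b-1\|_2^2\le4\lambda^3\delta$.

Write $r=r_{x,y}$. For $a\in\End(xy)$ we have
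$$\tr(ba)=d_y^2\,\tr(rr^*(a\otimes1))=r^*(a\otimes1)r\,,$$
while a balanced vector $r_0$ satisfies $r_0^*(a\otimes1)r_0=\tr(a)$. Each component of $r$ is a square matrix, and its polar decomposition therefore gives $r=(b^{1/2}\otimes1)r_0$ for some balanced $r_0$. Thus
$$\|r-r_0\|=\|b^{1/2}-1\|_2\le\|b-1\|_2\le2\sqrt{\lambda^3\delta}\,.$$
To treat $l_{x,y}$, apply this to the opposite product, with associator $\alpha^*_{Z,Y,X}$. It has the same pentagon error. \qquad\textit{QED to Proposition 1}

\medskip\noindent\textbf{Corollary 1.} \textit{If $\alpha$ is exact, then $\eta(\alpha)=0$ and $(\cH,\alpha)$ is a unitary fusion category.}

\medskip\noindent\textit{Proof.} Only the existence of duals needs checking. As $r_{\bar y,y}$ is balanced, the scalar $c=(s_{\bar y}^*\otimes1)\,r_{\bar y,y}$ has modulus $1/d_y\ne0$. So $s_y$ and $c^{-1}s^*_{\bar y}$ satisfy one of the two conjugate equations. The composite in the other equation is a scalar $e\in\End(y)$, and the first equation gives $(e\otimes1)s_y=s_y$. So $e=1$. Taking adjoints gives the dual on the other side. \qquad\textit{QED to Corollary 1}\medskip

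Corollary 1 is analogous to the regularity of finite-dimensional multiplicative unitaries \cite{BS}. For automatic rigidity in braided categories, see \cite{EP}.

We now construct the average. Put $R=\oplus_{y\in I}y$, and define isometries
$$\Omega=\sum_y\sqrt{p_y}\,s_y:\one\to RR\,,\qquad\Omega_A=\alpha^*_{A,R,R}(1_A\otimes\Omega):A\to(AR)R\,.$$
The \textit{mean} of a family $f$ on $A$ is
$$m_A(f)=\Omega_A^*(f_R\otimes1)\Omega_A\in\End(A)\,.$$
It commutes with adjoints, it is natural in $A$, and $\|m_A(f)\|\le\|f\|$. In the next statement $Z$ is the variable being averaged.

\medskip\noindent\textbf{Proposition 2.} \textit{For all objects $A,B,X$, all $a\in\End(A)$ and all families $f$ on $A$:}

\smallskip\noindent\textbf{(a)} $m_A(a\otimes1_Z)=a$;

\smallskip\noindent\textbf{(b)} $\|m_{BA}(\alpha_{B,A,Z}^*(1_B\otimes f_Z)\alpha_{B,A,Z})-1_B\otimes m_A(f)\|\le2\delta\|f\|$;

\smallskip\noindent\textbf{(c)} $\|m_{AX}(\alpha_{A,X,Z}^*\,f_{XZ}\,\alpha_{A,X,Z})-m_A(f)\otimes1_X\|\le4(\delta+\eta)\|f\|$.

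\medskip\noindent\textit{Proof.} Part (a) is the naturality of $\Omega_A$. Apply the two sides of the pentagon for $B,A,R,R$ to $\Omega_{BA}$, and use $\alpha_{B,A,\one}=1$. We get
\begin{equation}\label{P1}
\|(\alpha_{B,A,R}\otimes1)\,\Omega_{BA}-\alpha^*_{B,AR,R}(1_B\otimes\Omega_A)\|\le\delta\,.
\end{equation}
Since $\alpha_{B,AR,R}$ intertwines $(1\otimes f_R)\otimes1$ with $1\otimes(f_R\otimes1)$, part (b) follows.

In (c) both terms are natural in $X$, so we may take $X=x$ simple. For any isometry $u:x\to ZK$ put
$$\langle f\rangle_u=(1_A\otimes u)^*\,\alpha_{A,Z,K}\,(f_Z\otimes1_K)\,\alpha_{A,Z,K}^*\,(1_A\otimes u)\in\End(Ax)\,.$$
Then $\|\langle f\rangle_u-\langle f\rangle_{u'}\|\le2\|u-u'\|\,\|f\|$. Write $u=\oplus_{z,w}u_{zw}$ with $u_{zw}\in Z_z\otimes K_w\otimes V_{zw}^x$. Let $\varrho_{zw}(u)\in\End(V_{zw}^x)$ be the partial trace of $u_{zw}u_{zw}^*$ over $Z_z\otimes K_w$. The operator $\alpha(f_Z\otimes1_K)\alpha^*$ is natural in both $Z$ and $K$, so it acts trivially on the multiplicity spaces $Z_z\otimes K_w$. Therefore \textit{$\langle f\rangle_u$ depends on $Z$, $K$ and $u$ only through the matrices $\varrho_{zw}(u)$.}

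We apply this to the two isometries
\begin{align*}
u&=\Omega_x=\sum_y\sqrt{p_y}\,r_{x,y}\ :\ x\to(xR)R\,,\\
v&=\alpha_{R,R,x}(\Omega\otimes1_x)=\sum_z\sqrt{p_z}\,l_{x,z}\ :\ x\to R(Rx)\,.
\end{align*}
By \eqref{P1}, with $A,x$ in place of $B,A$, the first term in (c) is within $2\delta\|f\|$ of $\langle f\rangle_u$. The pentagon for $A,R,R,x$, with $\alpha_{A,\one,x}=1$, gives
$$\|\alpha^*_{A,R,Rx}(1_A\otimes v)-\alpha_{AR,R,x}(\Omega_A\otimes1_x)\|\le\delta\,.$$
So the second term in (c) is within $2\delta\|f\|$ of $\langle f\rangle_v$.

Finally, replace each $r_{x,y}$ and $l_{x,z}$ by a nearest balanced vector. This gives isometries $u_0,v_0$. The summands are orthogonal and $\sum p_y=1$, so $\|u-u_0\|\le\eta$ and $\|v-v_0\|\le\eta$. Moreover
$$\varrho_{zw}(u_0)=p_{\bar w}\,\frac{d_z}{d_xd_w}\,1=\frac{d_zd_w}{\lambda d_x}\,1=p_z\,\frac{d_w}{d_xd_z}\,1=\varrho_{zw}(v_0)\,.$$
Hence $\langle f\rangle_{u_0}=\langle f\rangle_{v_0}$, and $\|\langle f\rangle_u-\langle f\rangle_v\|\le4\eta\|f\|$. \qquad\textit{QED to Proposition 2}

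\subsection{Correcting the associator}

We will use repeatedly that, for skew-adjoint $a_1,\ldots,a_k$,
\begin{equation}\label{Taylor}
\Big\|e^{a_1}\cdots e^{a_k}-1-\sum a_i\Big\|\le\tfrac12\Big(\sum\|a_i\|\Big)^2\,.
\end{equation}
This is Taylor's theorem for $s\mapsto e^{sa_1}\cdots e^{sa_k}$.

Write $X_1\cdots X_n$ for the product bracketed from the left, and $C^n$ for its natural endomorphisms. For $g\in C^n$ define $\partial_0g,\ldots,\partial_{n+1}g\in C^{n+1}$ as follows.
\begin{itemize}
\item $\partial_{n+1}g=g\otimes1$.
\item For $1\le i\le n$, $\partial_ig$ is $g_{X_1,\ldots,X_iX_{i+1},\ldots,X_{n+1}}$, transported to the left bracketing by the single move $\alpha_{X_1\cdots X_{i-1},X_i,X_{i+1}}$. No move is needed when $i=1$.
\item $\partial_0g$ is $1\otimes g$, transported by the successive moves $\alpha_{X_1,X_2\cdots X_j,X_{j+1}}$, for $j=2,\ldots,n$.
\end{itemize}
Put $d=\sum_i(-1)^i\partial_i$. Let $h:C^{n+1}\to C^n$ be the mean over the last variable, so $\|h\|\le1$.

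Take $g\in C^n$. Proposition 2(a) gives $h\partial_{n+1}g=g$. The naturality of the mean gives $h\partial_ig=\partial_ihg$ for $0<i<n$. By Proposition 2(b),(c), the same identity holds for $i=0$ and $i=n$, with errors $2\delta\|g\|$ and $4(\delta+\eta)\|g\|$ respectively. Therefore
\begin{equation}\label{homotopy}
\|hdg-dhg-(-1)^{n+1}g\|\le(6\delta+4\eta)\|g\|\,.
\end{equation}

\noindent\textit{Proof of Theorem 1.} By Proposition 1, (b) implies (a), so assume (a). Put $t=1.01\,\delta$ and $\omega=\log\pi\in C^4$. Then $\omega$ is skew-adjoint and $\|\omega\|\le t$. Also, $\omega$ vanishes when any argument is $\one$.

We claim that
\begin{equation}\label{Bianchi}
\|d\omega\|\le900\,t^2\,.
\end{equation}
The 14 bracketings of five objects are the vertices of Stasheff's associahedron \cite{St}, whose boundary is a sphere made of six pentagons and three squares. Each edge carries a unitary built from $\alpha$. The squares commute, by naturality. The paths used to define the $\partial_i$ form a tree, which we extend to a spanning tree. Use this to transport everything to the left bracketing. Then each edge $e$ carries a unitary $u_e$ of $X_1\cdots X_5$, and the holonomies around the pentagons are $\partial_i\pi=e^{\partial_i\omega}$, for $0\le i\le5$.

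For an edge in the tree, $u_e=1$. Any other edge closes up a simple loop, and one side of that loop contains at most three pentagons. The holonomy of the loop is a product of conjugates of the holonomies of the faces on that side. So $\|u_e-1\|\le3\delta$, and $a_e=\log u_e$ has norm at most $3t$. By \eqref{Taylor}, the signed sum of the $a_e$ around the $i$th pentagon is within $\frac12(15t)^2+\frac12t^2=113t^2$ of $\partial_i\omega$. The signed sum around a square has norm at most $\frac12(12t)^2=72t^2$.

It remains to orient the faces. Number the five edges in \eqref{pi} from $0$ to $4$, in the same way as the $\partial_j$; then edge $j$ is traversed with sign $(-1)^j$. If pentagons $i<k$ share an edge, it is edge $k-1$ of the first and edge $i$ of the second. The pentagons are connected through such edges, so the signs $(-1)^i$ orient them coherently. Now add the signed sums over all nine faces of the oriented sphere. Every $a_e$ cancels, and $6\cdot113+3\cdot72<900$. This proves \eqref{Bianchi}.

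Put $\beta=-h\omega\in C^3$. It is skew-adjoint, has norm at most $t$, and vanishes when any argument is $\one$. So $\alpha_1=\alpha e^\beta$ is an associator, and $\|\alpha_1-\alpha\|\le t$. Substituting into \eqref{pi}, we find that its pentagon operator is exactly
$$\pi_1=e^{-\partial_1\beta}\,e^{-\partial_3\beta}\,e^\omega\,e^{\partial_0\beta}\,e^{\partial_2\beta}\,e^{\partial_4\beta}\,.$$
By \eqref{Taylor} this is within $18t^2$ of $1+\omega+d\beta$. By \eqref{homotopy} and \eqref{Bianchi},
$$\|\omega+d\beta\|\le900t^2+(6\delta+4\eta)t\,.$$
Altogether,
$$\delta(\alpha_1)\le(1000\,\delta+5\eta)\,\delta\,,\qquad\eta(\alpha_1)\le\eta+1.01\,\delta\,.$$

Repeat this step, to obtain $\alpha_2,\alpha_3,\ldots$. By induction, $\delta(\alpha_k)\le2^{-k}\delta$ and $\eta(\alpha_k)\le\frac1{20}+2.02\,\delta$, because these bounds keep $1000\,\delta(\alpha_k)+5\eta(\alpha_k)$ below $1/2$. So the $\alpha_k$ converge to an exact associator $\alpha'$, with $\|\alpha'-\alpha\|\le2.02\,\delta$. Corollary 1 completes the proof. \qquad\textit{QED to Theorem 1}\medskip

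We do not know whether the hypothesis on $\eta$ can simply be deleted from (a).

\section{Explicit consequences}

\subsection{Floating point solutions}

The matrices produced by a computer are only approximately unitary, and their errors are measured entry by entry.

\medskip\noindent\textbf{Corollary 2.} \textit{Let $\widetilde F$ be complex matrices of the sizes required of $F$-matrices for a given fusion ring, equal to the identity whenever one of the three factors is $\one$. Suppose that every entry of every $\widetilde F^*\widetilde F-1$, and of the difference between the two sides of every pentagon equation, has modulus at most $10^{-5}\lambda^{-5}$. Then the ring has a unitary categorification.}

\medskip\noindent\textit{Proof.} All the matrices involved have at most $\max d_x^4\le\lambda^2$ rows. So the errors have operator norm at most $\xi=10^{-5}\lambda^{-3}$. The unitary parts of the polar decompositions of the $\widetilde F$ form an associator $\alpha$, within $\xi$ of $\widetilde F$. The pentagon has five factors, so $\delta(\alpha)\le7\xi$. Now apply Theorem 1(b). \qquad\textit{QED to Corollary 2}\medskip

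For example, type $\bbZ_{13}+13$ has $\lambda<208$, so an error of $10^{-17}$ is enough. No number field has to be identified.

\medskip\noindent\textbf{Corollary 3.} \textit{Deciding whether a fusion ring, with structure constants written in unary, has a unitary categorification is a problem in NP.}

\medskip\noindent\textit{Proof.} The integer $L=|I|^3\max(N_{xy}^z)^2$ is at least $\lambda$, and is polynomial in the size of the input. So is the number of entries of the $F$-matrices. A certificate is a collection $\widetilde F$, with entries in $\mathbb Q[{\rm i}]$, satisfying the hypotheses of Corollary 2 with $L$ in place of $\lambda$. This can be checked in polynomial time, in exact arithmetic. If a unitary categorification exists, then rounding its $F$-matrices to $O(\log L)$ digits produces a certificate. \qquad\textit{QED to Corollary 3}

\subsection{Near-group fusions and finite fields}

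Numerical searches usually minimise a sum of squares. It is natural to hope that a small mean square error would suffice in Theorem 1(a). This fails already for the near-group rings of type $\{0\}+m$, where $\rho^2=\one+m\rho$. Ostrik \cite{Os} proved that these have no categorification when $m\ge2$.

\medskip\noindent\textbf{Proposition 3.} \textit{Let $q\ge5$ be a prime power and $m=q-2$. The ring of type $\{0\}+m$ has an associator with $\eta=0$ such that $\pi_{\rho,\rho,\rho,\rho}$ fixes all but at most $4m^2+1$ vectors in an orthonormal basis of $\Hom(\one,\rho^4)\oplus\Hom(\rho,\rho^4)$. This space has dimension $m^3+m^2+2m+1$.}

\medskip\noindent\textit{Proof.} We use the well-known solution of the pentagon equation by affine ratios (see e.g.\ \cite{KS}). Give $V=V_{\rho\rho}^\rho$ an orthonormal basis indexed by the $q-2$ orbits $[abc]$ of Aff$_1(\bbF_q)$ on triples of distinct points of $\bbF_q$.

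The space $\Hom(\rho,(\rho\rho)\rho)$ is $\bbC e\oplus(V\otimes V)$, where $e$ is the unit vector which factors through $\one\rho$. The affine group is sharply 2-transitive. So $V\otimes V$ has the basis $[a_0a_1a_2]\otimes[a_0a_2a_3]$, indexed by the orbits of quadruples whose points are distinct except that possibly $a_1=a_3$. Likewise $\Hom(\rho,\rho(\rho\rho))=\bbC e'\oplus(V\otimes V)$ has the basis $e'$, $[a_1a_2a_3]\otimes[a_0a_1a_3]$, where now possibly $a_0=a_2$. Let $\alpha$ match up the basis vectors belonging to the same quadruple of distinct points.

What is left on each side has dimension $m+1$. With $d=d_\rho$, let $b$ be $d^{-1}e$ plus $d^{-1/2}$ times the sum of the basis vectors with $a_1=a_3$. Define $b'$ in the same way, from $e'$ and the vectors with $a_0=a_2$. Both are balanced, and $\langle b,e\rangle=d^{-1}=\langle e',b'\rangle$. So we can extend $\alpha$ to a unitary with $b\mapsto e'$ and $e\mapsto b'$. On $\Hom(\one,(\rho\rho)\rho)$ let $\alpha$ be any unitary. Then $r_{\rho,\rho}=b$ and $l_{\rho,\rho}=b'$, so $\eta=0$.

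Each orbit of five distinct points gives a basis vector of $\Hom(\rho,\rho^4)$, for each of the five bracketings. The five maps in the pentagon match these up, so $\pi$ fixes that vector. There are $m(m-1)(m-2)$ such orbits. \qquad\textit{QED to Proposition 3}\medskip

So the mean square error of these associators is $O(1/m)$. Nevertheless Theorem 1(a) and \cite{Os} show that each of them has $\delta>10^{-4}$.

\section{Functors and braidings}

\subsection{Approximate tensor functors}

Let $\cC$ be a unitary fusion category and $\cD$ any C$^*$-tensor category. Both are exact, so we now suppress their associators. Let $\Phi:\cC\to\cD$ be a linear $*$-functor with $\Phi(\one)=\one$. A \textit{tensorator} is a natural unitary $J_{X,Y}:\Phi X\otimes\Phi Y\to\Phi(XY)$ which is the identity when $X$ or $Y$ is $\one$. Its error is $\delta(J)=\|\pi-1\|$, where now
$$\pi_{X,Y,Z}=(J_{XY,Z}\,(J_{X,Y}\otimes1))^*\,J_{X,YZ}\,(1\otimes J_{Y,Z})\,.$$
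When $\delta(J)=0$ we call $J$ exact; then $(\Phi,J)$ is a unitary tensor functor. For suitable $\cD$ these are module categories, or actions of $\cC$ on factors. Here no hypothesis on duality is needed.

\medskip\noindent\textbf{Theorem 2(a)} \textit{If $\delta(J)\le10^{-4}$, then there is an exact tensorator within $3\delta(J)$ of $J$.}

\smallskip\noindent\textbf{(b)} \textit{If $J,J'$ are exact and $\|J-J'\|\le10^{-4}$, then $(\Phi,J)$ and $(\Phi,J')$ are unitarily isomorphic as tensor functors.}

\medskip\noindent\textit{Proof.} Write $\delta=\delta(J)$. A family on $A\in\cD$ now means operators $f_Z\in\End(A\otimes\Phi Z)$, natural in $Z\in\cC$. For an isometry $u:X\to ZK$ in $\cC$, put
$$W_u=J^*_{Z,K}\,\Phi(u)\,,\qquad\langle f\rangle_u=(1_A\otimes W_u)^*(f_Z\otimes1)(1_A\otimes W_u)\,.$$
Define $m_A(f)=\langle f\rangle_\Omega$. The analogues of Proposition 2(a),(b) hold with no error.

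For the analogue of (c), take $u=1_x\otimes\Omega:x\to(xR)R$ and $v=\Omega\otimes1_x:x\to R(Rx)$. By the definition of $\delta$,
$$\|(J_{x,R}\otimes1)(1\otimes W_\Omega)-W_u\|\le\delta\,,\qquad\|(1\otimes J_{R,x})(W_\Omega\otimes1)-W_v\|\le\delta\,.$$
As before, $\langle f\rangle_u$ depends only on the matrices $\varrho_{zw}(u)$. These agree for $u$ and $v$, because $\cC$ has $\eta=0$. So
$$\|m_{A\otimes\Phi x}(J_{x,Z}^*\,f_{xZ}\,J_{x,Z})-m_A(f)\otimes1\|\le4\delta\|f\|\,.$$

Let $C^n$ be the natural endomorphisms of $\Phi X_1\otimes\cdots\otimes\Phi X_n$. Put $\partial_0g=1\otimes g$ and $\partial_{n+1}g=g\otimes1$. For $1\le i\le n$, let $\partial_ig$ be $g_{\ldots,X_iX_{i+1},\ldots}$ transported by $J_{X_i,X_{i+1}}$. With $d$ and $h$ as in Subsection 2.3, we obtain
\begin{equation}\label{homotopy2}
\|hdg-dhg-(-1)^{n+1}g\|\le4\delta\|g\|\qquad\forall g\in C^n\,.
\end{equation}

For (a), put $t=1.01\,\delta$ and $\omega=\log\pi\in C^3$. The ways of merging adjacent factors among four objects are the vertices of a cube. Five of its faces have holonomies $\partial_0\pi,\ldots,\partial_4\pi$, and the sixth commutes. In the argument for \eqref{Bianchi}, each edge again has $\|a_e\|\le3t$, and each face now contributes at most $72.5\,t^2$. So $\|d\omega\|\le435\,t^2$. Put $\beta=h\omega$ and $J_1=Je^\beta$. This is a tensorator within $t$ of $J$, and
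$$\pi_1=e^{-\partial_3\beta}\,e^{-\partial_1\beta}\,e^\omega\,e^{\partial_2\beta}\,e^{\partial_0\beta}\,.$$
By \eqref{Taylor} and \eqref{homotopy2}, $\delta(J_1)\le12.5\,t^2+435\,t^2+4\delta t\le500\,\delta^2$. Iterating gives (a).

For (b), define $d$ and $h$ using $J$, so that \eqref{homotopy2} has no error. Put $t=1.01\,\|J-J'\|$ and $\omega=\log(J^*J')\in C^2$. The exactness of $J$ and $J'$ gives $e^{\partial_2\omega}e^{\partial_0\omega}=e^{\partial_1\omega}e^{\partial_3\omega}$, so $\|d\omega\|\le4t^2$. Put $\beta=h\omega\in C^1$ and $w=e^\beta$. Then $w$ is an isomorphism from $J'$ to the exact tensorator $J''_{X,Y}=w_{XY}J'_{X,Y}(w_X\otimes w_Y)^*$, and
$$J^*J''=e^{\partial_1\beta}\,e^\omega\,e^{-\partial_0\beta}\,e^{-\partial_2\beta}\,.$$
This is within $8t^2$ of $1+\omega-d\beta$, and $\|\omega-d\beta\|=\|hd\omega\|\le4t^2$. So $\|J''-J\|\le13\,\|J'-J\|^2$. On iterating, the product of the successive $w$ converges to the required isomorphism. \qquad\textit{QED to Theorem 2}

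\medskip\noindent\textbf{Corollary 4.} \textit{If two exact associators for the same fusion ring satisfy $\|\alpha-\alpha'\|\le10^{-4}$, then $(\cH,\alpha)$ and $(\cH,\alpha')$ are unitarily equivalent, by an equivalence fixing each simple object.}

\medskip\noindent\textit{Proof.} The identity functor $(\cH,\alpha)\to(\cH,\alpha')$, with $J=1$, has error $\|\alpha-\alpha'\|$. Apply Theorem 2(a). \qquad\textit{QED to Corollary 4}\medskip

In particular, when $\delta\le10^{-5}$ the category in Theorem 1 is determined up to equivalence by the approximate solution. Hence so are its double and the modular data of the double.

\subsection{Approximate braidings}

\noindent\textbf{Corollary 5.} \textit{Let $\cC$ be a unitary fusion category. Let $c_{X,Y}:XY\to YX$ be a natural unitary, equal to the identity when $X$ or $Y$ is $\one$. Suppose both hexagon equations hold to within $\gamma\le10^{-5}$ in operator norm. Then $\cC$ has a unitary braiding within $12\gamma$ of $c$.}

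\medskip\noindent\textit{Proof.} Following \cite{JS}, consider the product functor $\Phi:\cC\boxtimes\cC\to\cC$, with the tensorator
$$J_{A\boxtimes B,\,A'\boxtimes B'}=1_A\otimes c_{B,A'}\otimes1_{B'}\,.$$
Each of the two composites in $\pi$ is within $\gamma$ of the same product of three crossings. So $\delta(J)\le2\gamma$, and Theorem 2(a) gives an exact $J'$ within $6\gamma$ of $J$. Put
$$c'_{B,A}=(J'_{A\boxtimes\one,\,\one\boxtimes B})^*\,J'_{\one\boxtimes B,\,A\boxtimes\one}\,.$$
Then $\|c'-c\|\le12\gamma$.

The restrictions of $J'$ to the two factors of $\cC\boxtimes\cC$ are exact tensorators on the identity functor, within $6\gamma$ of the trivial one. By Theorem 2(b) they are trivialised by natural unitaries $w^{(1)},w^{(2)}$. Change $J'$ by the natural unitary $w^{(1)}_A\otimes w^{(2)}_B$ of $\Phi(A\boxtimes B)$. This does not affect $c'$, by naturality. Now $(\Phi,J')$ restricts to the identity tensor functor on each factor. The two factors commute in $\cC\boxtimes\cC$, through isomorphisms which satisfy both hexagon equations. The image of these under $(\Phi,J')$ is $c'$, so $c'$ is a braiding. \qquad\textit{QED to Corollary 5}

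\end{document}
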